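\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Ub}{U^{\bullet}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[$p$-adic large genus asymptotics]{On uniform $p$-adic large genus asymptotics of Witten's $r$-spin intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's intersection numbers grow factorially with the genus. We show that their disconnected versions decay factorially in the $p$-adic norm, and we find the exact rate, uniformly in all insertions, for every $r$-spin theory and every prime $p\nmid r(r+1)$. It follows that the genus expansion of the partition function converges $p$-adically, and that its zeros give a uniform large genus asymptotic formula for the free energies. We also prove that, modulo any integer $N$ prime to $r(r+1)$, the $r$-spin intersection numbers of all genera are given by a single irreducible character of a symmetric group, that of the largest simultaneous $(r,N)$-core.
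\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Fix $r\ge2$ and put $q=r+1$. For $0\le a_i\le r-2$, let $W_g(a_1,\dots,a_n)$ be Witten's $r$-spin class on $\overline{\mathcal M}_{g,n}$, in its usual normalization \cite{Wi,FSZ}. For $r=2$ it equals~$1$. We encode an insertion $(d,a)$ by the integer $k=rd+a+1$, and write $k!_{(r)}=k(k-r)\cdots(a+1)$. For $\kk=(k_1,\dots,k_n)$ set
\begin{equation}\label{defU}
U(\kk)=(-r)^{3g-3+n-\sum d_i}\,\prod_{i=1}^n k_i!_{(r)}\int_{\overline{\mathcal M}_{g,n}}W_g(a_1,\dots,a_n)\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
The genus is fixed by the dimension constraint
\[
X(\kk):=\frac{k_1+\dots+k_n}{q}=2g-2+n.
\]
We put $U(\kk)=0$ if no such genus exists or if $r$ divides some $k_i$. The partition function and the \emph{disconnected intersection numbers} $\Ub(\kk)$ are defined by
\begin{equation}\label{defZ}
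Z(T)=\exp\Bigl(\sum_{n\ge1}\sum_{\kk}U(\kk)\frac{T_{k_1}\cdots T_{k_n}}{n!}\Bigr)
=\sum_{n\ge0}\sum_{\kk}\Ub(\kk)\frac{T_{k_1}\cdots T_{k_n}}{n!}.
\end{equation}
Thus $\Ub(\kk)$ is the sum of $\prod_I U(\kk_I)$ over all partitions of $\{1,\dots,n\}$ into blocks~$I$. Conversely, $U(\kk)$ is a polynomial with integer coefficients in the numbers $\Ub(\kk_I)$.

The size of these numbers in large genus is by now well studied. For $r=2$, Aggarwal \cite{Agg} found their asymptotics when $n=o(\sqrt g)$. Guo, Yang and Zagier \cite{GYZ} removed the restriction on $n$: if all $k_i\ge3$, then
\begin{equation}\label{GYZ}
U(\kk)=\frac{3^X\,(X-1)!}{4^g}\Bigl(\frac1\pi+O\Bigl(\frac1g\Bigr)\Bigr),\qquad X=X(\kk),
\end{equation}
with an absolute implied constant. See \cite{EGGGL} for general $r$ and fixed $n$, and \cite{LX2,WLQ} for subsequent work on Weil--Petersson volumes. The factorial in \eqref{GYZ} makes the genus expansion diverge over $\CC$.

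Less is known about the arithmetic of the same numbers. Liu and Xu \cite{LX1} studied their denominators for $r=2$. Dubrovin, Yang and Zagier \cite{DYZ} proved integrality and algebraicity theorems for the one-point numbers. Here we ask for a counterpart of \eqref{GYZ} at the finite primes, again with no restriction on $n$. Call a prime $p$ \emph{good} if $p\nmid rq$. Good primes are odd. We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and norm, and $\log_p$ for the real logarithm to base~$p$.

\begin{thm}\label{thm1}
Let $p$ be a good prime. All $\Ub(\kk)$ are $p$-integral, and for every integer $X\ge1$,
\begin{equation}\label{main}
-K_r\sqrt X\,(1+\log_pX)\;\le\;\min_{X(\kk)=X}v_p\bigl(\Ub(\kk)\bigr)-\frac{X}{p-1}\;\le\;\log_p(24X+r),
\end{equation}
where $K_r=r(r-1)\sqrt{r+1}$.
\end{thm}

Since $v_p(X!)\sim X/(p-1)$, the factorial in \eqref{GYZ} is also present at every good prime. There it makes the numbers small, and this has an analytic consequence. Suppose that $T_k=0$ for $k\le q$. For $r=2$ this means that only the primitive intersection numbers of \cite{GYZ} occur. Let $F_g(T)$ be the genus $g$ part of $\log Z$. It is a polynomial, and it vanishes for $g\le1$. Put
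\[
Z(T;x)=\exp\sum_{g\ge2}F_g(T)\,x^{g-1},
\]
so that $x$ is the square of the string coupling constant.

\begin{thm}\label{thm2}
Let $p$ be a good prime, and let $T_k\in\CC_p$ satisfy $|T_k|_p\le1$ for all $k$ and $T_k=0$ for $k\le q$. Then $Z(T;x)$ converges for $|x|_p<p^{2/(p-1)}$. Let $0<\rho<p^{2/(p-1)}$, and let $x_1,\dots,x_s$ be the zeros of $Z(T;x)$ in the disc $|x|_p\le\rho$, counted with multiplicity. Then $s$ is bounded in terms of $r,p,\rho$ only, and
\begin{equation}\label{asym}
\Bigl|(g-1)F_g(T)+\sum_{j=1}^s x_j^{1-g}\Bigr|_p\le\rho^{1-g}\qquad\text{for all }g\ge2.
\end{equation}
For $r=2$ there is a choice of $T$ for which the radius of convergence is exactly $p^{2/(p-1)}$.
\end{thm}

In Section~\ref{sec3} we apply this to the formal solution of the Painlev\'e~I equation.

Our second main result identifies the intersection numbers modulo $N$. Let $N>1$ be prime to $rq$. The semigroup $\Gamma=r\ZZ_{\ge0}+N\ZZ_{\ge0}$ omits $c=(r-1)(N-1)/2$ positive integers $\gamma_1>\dots>\gamma_c$. Let $\kappa$ be the partition with parts $\kappa_i=\gamma_i-c+i$. It is the largest partition having no hook length divisible by $r$ or by $N$, and its size is $(r^2-1)(N^2-1)/24$ \cite{OS}. Thus
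\[
|\kappa|=qM,\qquad M=\frac{(r-1)(N^2-1)}{24}.
\]
For $r=2$ it is a staircase. Let $\chi^\kappa$ be the corresponding irreducible character of the symmetric group.

\begin{thm}\label{thm3}
Let $N>1$ be prime to $rq$, and suppose that $X=X(\kk)$ is an integer. If $X\le M$, then
\begin{equation}\label{cong}
\Ub(\kk)\equiv(-1)^n\,\frac{q^X\,M!}{(M-X)!}\;\frac{\chi^\kappa(k_1,\dots,k_n,q^{M-X})}{\chi^\kappa(q^M)}\pmod N,
\end{equation}
where $q^m$ in a cycle type stands for $m$ cycles of length $q$. If $X>M$, then $\Ub(\kk)\equiv0\pmod N$.
\end{thm}

It is part of the statement that $\chi^\kappa(q^M)\ne0$ and that the denominators of both sides are prime to $N$. Table~\ref{tab} gives examples.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|r||l|c|r|}
\hline
\multicolumn{3}{|c||}{$r=2,\ N=7,\ \kappa=(3,2,1)$}&\multicolumn{3}{c|}{$r=3,\ N=5,\ \kappa=(4,2,1,1)$}\\
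\hline
$(5,1)$&$5/8$&$-9$&$(4)$&$1/3$&$-8$\\
$(3,3)$&$25/64$&$18$&$(2,1,1)$&$2$&$-8$\\
$(3,1,1,1)$&$25/8$&$18$&$(7,1)$&$7/3$&$-16$\\
$(1,1,1,1,1,1)$&$10$&$-144$&$(2,2,2,2)$&$-16$&$-96$\\
\hline
\end{tabular}
\medskip
\caption{Some $\kk$, followed by the two sides of \eqref{cong}.}\label{tab}
\end{table}

To restate Theorem~\ref{thm3}, write the Schur functions as
\begin{equation}\label{schur}
s_\lambda(T)=\sum_{\mu=(1^{m_1}2^{m_2}\cdots)}\chi^\lambda(\mu)\prod_k\frac{T_k^{m_k}}{m_k!},
\end{equation}
let $\xi$ be the point with coordinates $\xi_k=\delta_{k,q}/q$, and put
\begin{equation}\label{defS}
S_N(T)=\frac{s_\kappa(\xi-T)}{s_\kappa(\xi)}.
\end{equation}
The theorem says that all derivatives at $T=0$ of $Z$ and of the polynomial $S_N$ agree modulo~$N$. Hence the connected numbers satisfy, in every genus,
\[
U(\kk)\equiv\frac{\p^n\log S_N}{\p T_{k_1}\cdots\p T_{k_n}}(0)\pmod N.
\]

\begin{cor}\label{cor1}
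Let $r=2$. Let $G_X$ be the positive integer prime to $6$ that generates the ideal of $\ZZ[1/6]$ spanned by all $\Ub(\kk)$ with $X(\kk)=X$. A prime $p\ge5$ divides $G_X$ if and only if $p^2\le24X$. Moreover,
\[
G_X=\sqrt{X!}\;e^{O(X)}.
\]
\end{cor}

\begin{remark}
The error term in \eqref{main} is optimal up to the logarithm, if it is to be uniform in $p$. Indeed, we will see that for $N=p$ and $X=M$ the minimum in \eqref{main} is $0$, whereas $X/(p-1)\ge\sqrt{(r-1)X/24}$. We do not know whether the logarithm can be removed. We do not treat the primes dividing $rq$, and our results do not bear on the nesting conjecture of \cite{GYZ}, which concerns real absolute values.
\end{remark}

\begin{remark}
Several ingredients of the proofs come from earlier work. We use the description of $Z$ by Kac and Schwarz \cite{KS}. For $r=2$ its Schur expansion was computed by Zhou \cite{Zh}, and the matrix argument in Proposition~\ref{propschur} follows Balogh and Yang \cite{BY}. Double factorials are also visible in the expansion of the case $r=2$ in Schur $Q$-functions \cite{MM,LY}. The integral in Proposition~\ref{propint} is Givental's mirror of equivariant projective space \cite{Gi}. The polynomials $s_\kappa$ occur in \cite{BEL} as rational limits of sigma functions, and for $r=2$ in \cite{Al} as special cases of the generalized Br\'ezin--Gross--Witten tau-function. Replacing fractional exponents by congruent integers to obtain polynomial solutions is a familiar device for linear equations; see for example \cite{SV}. Tau-functions over $p$-adic fields were introduced by Anderson \cite{An}.
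\end{remark}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec2} places $Z$ in a family of tau-functions and gives formulas for this family. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec3}. Theorem~\ref{thm3} and Corollary~\ref{cor1} are proved in Section~\ref{sec4}.

\section{Explicit formulas for a family of tau-functions}\label{sec2}

Let $\theta=(\theta_0,\dots,\theta_{r-1})$ have entries in a field $K$ of characteristic zero, with $\sum\theta_j=0$. Put
\[
B=z^q+z\frac{d}{dz}-\frac{r-1}2.
\]
We look for series $f_j=z^j\sum_{m\ge0}c_{j,m}z^{-qm}$ with $c_{j,0}=1$ such that
\begin{equation}\label{system}
Bf_j=z^rf_{j+1}+\theta_jf_j\quad(0\le j<r),\qquad f_{j+r}=z^rf_j\quad(j\ge0).
\end{equation}

\begin{lemma}\label{lemunique}
The system \eqref{system} has at most one such solution.
\end{lemma}
\begin{proof}
It says that $c_{r,m}=c_{0,m}$ and
\[
c_{j+1,m+1}-c_{j,m+1}=\Bigl(j-\frac{r-1}2-\theta_j-qm\Bigr)c_{j,m}\qquad(0\le j<r).
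\]
Suppose that two solutions agree below the index $m\ge1$. By the equations with $m-1$ in place of $m$, their coefficients $c_{j,m}$ differ by a number $\delta$ independent of $j$. Summing the displayed equations over $j$ gives $rqm\delta=0$.
\end{proof}

Given a solution, let $\mathcal W_\theta$ be the span of $f_0,f_1,\dots$. It is a point of the big cell of the Sato Grassmannian. Its tau-function $\tau_\theta\in K[[T]]$ is characterized by
\begin{equation}\label{miwa}
\tau_\theta(T)=\frac{\det\bigl(f_{j-1}(z_l)\bigr)_{j,l=1}^L}{\det\bigl(z_l^{j-1}\bigr)_{j,l=1}^L}\qquad\text{for }T_k=\frac1k\sum_{l=1}^Lz_l^{-k},\quad L\ge1.
\end{equation}

The only input from geometry is Witten's conjecture, proved by Kontsevich \cite{Ko} for $r=2$ and by Faber, Shadrin and Zvonkine \cite{FSZ} in general. In the normalization \eqref{defU} (see for instance \cite{BCT}), it states that $Z$ is the $r$-reduced KP tau-function satisfying
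\[
\frac{\p Z}{\p T_1}=\sum_{k\ge1}(k+r)T_{k+r}\frac{\p Z}{\p T_k}+\frac12\sum_{k=1}^{r-1}k(r-k)T_kT_{r-k}\,Z.
\]
By Kac and Schwarz \cite{KS} (see also \cite{IZ}), this tau-function corresponds to the unique point of the big cell that is stable under $z^r$ and $z^{-r}B$. The space $\mathcal W_0$ is stable under both operators. Therefore
\begin{equation}\label{Ztau}
Z=\tau_0.
\end{equation}
For example, $c_{0,1}$ equals $5/24$ for $r=2$ and $7/12$ for $r=3$. This matches the terms of lowest weight $T_1^3/6+T_3/8$ and $T_1^2T_2+T_4/3$ of $\log Z$.

We now solve \eqref{system} over $\ZZ_p$, where $p$ is good. Let $y_0,\dots,y_{r-1}$ be variables with product~$1$, and put
\[
\OO=\ZZ_p[[y_1-1,\dots,y_{r-1}-1]],\qquad\phi=\frac{y_0+\dots+y_{r-1}}r-1.
\]
The function $\phi$ vanishes to second order at $y=(1,\dots,1)$. Its Hessian there has determinant $r^{2-r}$, which is a unit. Since $p$ is odd, completing squares gives coordinates $u_1,\dots,u_{r-1}$ centred at this point with
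\[
\OO=\ZZ_p[[u_1,\dots,u_{r-1}]],\qquad\phi=-\sum_i\frac{u_i^2}{2\e_i},\qquad\e_i\in\ZZ_p^\times.
\]
Up to a constant factor, the invariant form $\prod_{i\ge1}dy_i/y_i$ equals $\omega\,du_1\cdots du_{r-1}$, with $\omega\in\OO$ and $\omega(0)=1$. Define a map $\mathbb E\colon\OO\to\ZZ_p[[w^{-1}]]$ termwise by
\begin{equation}\label{moments}
\mathbb E\Bigl[\prod_iu_i^{2m_i}\Bigr]=\prod_i(2m_i-1)!!\,\Bigl(\frac{\e_i}w\Bigr)^{m_i},
\end{equation}
and by zero on monomials with an odd exponent. Put $\langle f\rangle=\mathbb E[\omega f]$. This is the normalized stationary phase expansion of $\int fe^{w\phi}\prod dy_i/y_i$. For every vector field $V=y_i\p_{y_i}-y_j\p_{y_j}$ we have
\begin{equation}\label{rules}
\langle Vf\rangle+w\langle f\,V\phi\rangle=0,\qquad
w\frac{d}{dw}\langle f\rangle=\frac{r-1}2\langle f\rangle+w\langle\phi f\rangle.
\end{equation}
Indeed, the second identity and the identity $\mathbb E[\p_{u_i}f]+w\,\mathbb E[f\p_{u_i}\phi]=0$ are checked on monomials. The latter implies the first identity in \eqref{rules}, because $V$ preserves the invariant form.

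\begin{prop}\label{propint}
Let $p$ be good, let $\theta\in\ZZ_p^r$ have sum zero, and put
\[
e_j=\frac{\theta_j}{rq}+\frac{2j-r+1}{2q}\in\ZZ_p.
\]
Then the solution of \eqref{system} is given by
\begin{equation}\label{fj}
f_j=z^j\,\Bigl\langle y_0\cdots y_{j-1}\prod_{i=0}^{r-1}y_i^{e_i}\Bigr\rangle\Big|_{w=z^q/q}\qquad(0\le j\le r).
\end{equation}
\end{prop}
\begin{proof}
For $a\in\ZZ_p^r$ the binomial series $\prod y_i^{a_i}$ lies in $\OO$. Put $J(a)=\langle\prod y_i^{a_i}\rangle$, and let $1_j$ be the $j$th unit vector. By the first identity in \eqref{rules}, the series $a_jJ(a)+\frac wrJ(a+1_j)$ is independent of $j$. Using this in the second identity, we get
\[
\Bigl(w\frac d{dw}+w-\frac{r-1}2-ra_j+\sum_ia_i\Bigr)J(a)=w\,J(a+1_j).
\]
Take $a=e+1_0+\dots+1_{j-1}$, so that $a_j=e_j$ and $\sum a_i=j$. Multiplying by $qz^j$ gives
\[
Bf_j-z^rf_{j+1}=\Bigl(j-\frac{r-1}2+q\Bigl(\frac{r-1}2+re_j-j\Bigr)\Bigr)f_j=\theta_jf_j.
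\]
Finally, $f_r=z^rf_0$ because $y_0\cdots y_{r-1}=1$.
\end{proof}

The next proposition expresses the Schur coefficients of $\tau_\theta$ through the $c_{j,m}$. What matters is that each term has few factors.

\begin{prop}\label{propschur}
We have $\tau_\theta=\sum_\lambda\pi_\lambda s_\lambda$, where $\pi_\lambda$ is a polynomial in the $c_{j,m}$ with integer coefficients not depending on $\theta$. Each of its monomials $c_{j_1,m_1}\cdots c_{j_t,m_t}$ satisfies
\[
q(m_1+\dots+m_t)=|\lambda|,\qquad t\le r\sqrt{|\lambda|}.
\]
\end{prop}
\begin{proof}
The space $\mathcal W_\theta$ has a unique basis of the form $g_b=z^b+\sum_{a\ge0}A_{a,b}z^{-a-1}$, $b\ge0$. It differs from $(f_b)$ by a unitriangular transformation, so it may be used in \eqref{miwa}. The Cauchy--Binet formula then gives the usual expansion
\begin{equation}\label{giambelli}
\pi_\lambda=\pm\det\bigl(A_{a_i,b_j}\bigr)_{i,j=1}^d,
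\end{equation}
where $(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ are the Frobenius coordinates of $\lambda$. Here $d\le\sqrt{|\lambda|}$ and $\sum(a_i+b_i+1)=|\lambda|$. It is therefore enough to write $A_{a,b}$ as a universal integer combination of monomials $c_{j_1,m_1}\cdots c_{j_r,m_r}$ with $q\sum m_i=a+b+1$.

Put $\zeta=z^r$ and identify $K((z^{-1}))$ with $K((\zeta^{-1}))^r$ by means of the basis $1,z,\dots,z^{r-1}$. Let $\Phi(\zeta)$ be the matrix with columns $f_0,\dots,f_{r-1}$. Then $\Phi=1+O(\zeta^{-1})$ and $\mathcal W_\theta=\Phi\,K[\zeta]^r$. If $\Lambda$ is the matrix of multiplication by $z$, then \eqref{system} reads
\[
r\zeta\,\Phi'+\Bigl(\zeta\Lambda+\operatorname{diag}\Bigl(i-\frac{r-1}2\Bigr)\Bigr)\Phi=\Phi\,\bigl(\zeta\Lambda+\operatorname{diag}(\theta_i)\bigr).
\]
Both matrices in parentheses have trace zero. Hence $\det\Phi=1$, and the entries of $\Phi^{-1}$ are, up to sign, minors of $\Phi$ of size $r-1$.

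For $b=rl+j$ with $0\le j<r$ we have
\[
g_b=\Phi\cdot\bigl(\zeta^l\,\Phi^{-1}1_j\bigr)_+,
\]
where $(\ )_+$ denotes the polynomial part. Indeed, the right-hand side lies in $\mathcal W_\theta$ and equals $\zeta^l1_j+O(\zeta^{-1})$. So $A_{a,b}$ is a signed sum of products of $r$ coefficients of $\Phi$. The coefficient of $\zeta^{-\nu}$ in $\Phi_{ii'}$ is either zero or $c_{i',m}$ with $qm=i'-i+r\nu$. In each product these weights add up to $a+b+1$.
\end{proof}

\section{Uniform large genus asymptotics at a good prime}\label{sec3}

Throughout this section $p$ is good. Let $\Ub_\theta(\kk)$ be the derivative $\p_{T_{k_1}}\cdots\p_{T_{k_n}}\tau_\theta$ at $T=0$. By \eqref{Ztau} we have $\Ub_0=\Ub$, and by \eqref{schur},
\begin{equation}\label{Uchi}
\Ub_\theta(\kk)=\sum_{|\lambda|=qX(\kk)}\pi_\lambda\,\chi^\lambda(\kk).
\end{equation}

\subsection{Lower bound}

\begin{lemma}\label{lemlower}
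Let $\theta\in\ZZ_p^r$ have sum zero, and let $X=X(\kk)$ be a positive integer. Then $\Ub_\theta(\kk)\in\ZZ_p$ and
\[
v_p\bigl(\Ub_\theta(\kk)\bigr)\ge\frac X{p-1}-K_r\sqrt X\,(1+\log_pX).
\]
\end{lemma}
\begin{proof}
The number $(2m-1)!!=2^{-m}\binom{2m}m\,m!$ is a multiple of $m!$ in $\ZZ_p$. By \eqref{moments} and \eqref{fj}, $c_{j,m}$ is therefore a $\ZZ_p$-linear combination of products $m_1!\cdots m_{r-1}!$ with $\sum m_i=m$. Character values are integers. So Proposition~\ref{propschur} and \eqref{Uchi} show that $\Ub_\theta(\kk)$ is a $\ZZ_p$-linear combination of products
\[
m_1!\cdots m_t!\qquad\text{with}\quad\sum m_i=X,\quad t\le r(r-1)\sqrt{qX}=K_r\sqrt X.
\]
By Legendre's formula, $v_p(m!)\ge m/(p-1)-(1+\log_pX)$ for $0\le m\le X$. Summing over the $t$ factors proves the lemma.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lemupper}
If $\kk$ consists of $X$ entries equal to $q$, then $v_p(\Ub(\kk))\le X/(p-1)+\log_p(24X+r)$.
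\end{lemma}
\begin{proof}
We have $\int_{\overline{\mathcal M}_{1,1}}W_1(0)\psi_1=(r-1)/24$. By the dilaton equation, the restriction of $Z$ to the $T_q$-axis is $(1-qT_q)^{-(r-1)/24}$. Write $(r-1)/24=a/b$ in lowest terms. Then
\[
\Ub(\kk)=(q/b)^X\prod_{j=0}^{X-1}(a+bj).
\]
Here $p\nmid b$, because $p$ is odd and $3$ is good only if $3\mid r-1$. The $X$ factors $a+bj$ lie between $1$ and $24X+r$, and at most $X/p^i+1$ of them are divisible by $p^i$. Now sum over $1\le i\le\log_p(24X+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Combine Lemma~\ref{lemlower} for $\theta=0$ with Lemma~\ref{lemupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $Z(T;x)=\sum_{m\ge0}Z_m(T)x^m$. The quantity $X(\kk)-n$ is additive under concatenation and equals $2g-2$ for a connected term. Hence
\[
Z_m(T)=\sum_{n}\ \sum_{X(\kk)-n=2m}\Ub(\kk)\,\frac{T_{k_1}\cdots T_{k_n}}{n!}.
\]
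In a nonzero term all $k_i>q$, so $n\le\sum(k_i-q)=2qm$ and $X(\kk)\le2(q+1)m$. Since $v_p(n!)\le n/(p-1)$, Theorem~\ref{thm1} gives
\begin{equation}\label{Zm}
v_p\bigl(Z_m(T)\bigr)\ge\frac{2m}{p-1}-O\bigl(\sqrt m\,\log(2m)\bigr)\qquad(m\ge1),
\end{equation}
with an implied constant depending only on $r$. This proves the convergence.

Fix $\rho<p^{2/(p-1)}$. By the theory of Newton polygons, $s$ is the largest index at which $|Z_m(T)|_p\,\rho^m$ is maximal. The maximum is at least $|Z_0|_p=1$, so \eqref{Zm} bounds $s$ independently of $T$. By Weierstrass preparation,
\[
Z(T;x)=H(x)\prod_{j=1}^s\Bigl(1-\frac x{x_j}\Bigr),\qquad H=1+\sum_{m\ge1}H_mx^m,\quad|H_m|_p\le\rho^{-m}.
\]
The coefficients of $xH'$, of $1/H$ and of their product satisfy the same bound. Comparing the coefficients of $x^{g-1}$ in $x\frac d{dx}\log Z(T;x)$ gives \eqref{asym}.

Finally let $r=2$. Then $Z_{g-1}$ is the sum of $U(6g-3)\,T_{6g-3}$ and a polynomial in the $T_k$ with $k<6g-3$. So we can choose the $T_k\in\{0,1\}$ successively in such a way that $|Z_{g-1}(T)|_p\ge|U(6g-3)|_p$ for all $g\ge2$. The one-point number $U(6g-3)=(6g-3)!!/(24^gg!)$ has valuation $2g/(p-1)+O(\log g)$. For this $T$ the radius is therefore $p^{2/(p-1)}$.
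\end{proof}

We turn to the application. Following the normalization in \cite{GYZ}, let $Y=\sum_{g\ge0}c_gt^{(1-5g)/2}$ be the formal solution of the Painlev\'e~I equation
\[
16\,\frac{d^2Y}{dt^2}+Y^2=t
\]
with $c_0=-1$, so that $c_1=2$ and $c_2=98$. As real numbers the $c_g$ grow like $50^g(g-1)!^2$. As $p$-adic numbers they have the following expansion.

\begin{cor}\label{cor2}
For each prime $p\ge7$ there is a finite or infinite sequence $\beta_j\in\CC_p^\times$ with the following property. For every $0<\rho<p^{2/(p-1)}$, only finitely many $j$ satisfy $|\beta_j|_p\ge1/\rho$, and
\[
\Bigl|\,c_g+120\,(5g-3)\sum_{|\beta_j|_p\ge1/\rho}\beta_j^{\,g-1}\Bigr|_p\le\rho^{1-g}\qquad(g\ge2).
\]
If $p\ge11$, then $|\beta_j|_p\ge1$ for some $j$.
\end{cor}
\begin{proof}
Take $r=2$ and $T_k=\delta_{k,5}$. The formula of Itzykson and Zuber \cite{IZ}, recalled in \cite[Section~3]{GYZ}, becomes
\[
c_g=120\,(5g-3)\Bigl(\frac8{1125}\Bigr)^{g-1}(g-1)F_g(T).
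\]
The number $8/1125$ is a $p$-adic unit. Apply Theorem~\ref{thm2} and put $\beta_j=8/(1125\,x_j)$. For $p\ge11$ the coefficient $Z_1(T)=525/32$ is a unit, so $Z(T;x)$ has a zero with $|x|_p\le1$.
\end{proof}

\section{Polynomiality modulo $N$}\label{sec4}

We prove Theorem~\ref{thm3} in two steps. First we show that $\Ub_\theta\equiv\Ub_0$ whenever $\theta\equiv0$. Then we show that $S_N$ is a member of the family $\tau_\theta$, with $\theta$ divisible by $N$.

\begin{lemma}\label{lemlip}
Let $p$ be good, and let $\theta\in p^m\ZZ_p^r$ have sum zero. Then $\Ub_\theta(\kk)\equiv\Ub(\kk)\pmod{p^m}$ for all $\kk$.
\end{lemma}
\begin{proof}
For $l\ge0$ let $I_l\subset\OO$ be the ideal generated by the elements $p^{l-i}u_j^{p^i}$ with $0\le i\le l$ and $1\le j<r$. Then $pI_l\subset I_{l+1}$, and the $p$th power of each generator of $I_l$ lies in $I_{l+1}$. By the multinomial theorem, $f\in1+I_l$ implies $f^p\in1+I_{l+1}$. The series $\prod_iy_i^{\theta_i/(rq)}$ is the $p^m$th power of an element of $1+I_0$, so it lies in $1+I_m$. Hence the integrands in \eqref{fj} for $\theta$ and for $0$ differ by an element of $I_m$.

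Since $p$ is odd, an even exponent $2m_j\ge p^i$ satisfies $2m_j-1\ge p^i$, and then $p^i$ divides $(2m_j-1)!!$. By \eqref{moments}, $\mathbb E$ therefore maps $I_m$ into $p^m\ZZ_p[[w^{-1}]]$. So the coefficients of the $f_j$ for $\theta$ and for $0$ agree modulo $p^m$. The lemma follows from Proposition~\ref{propschur} and \eqref{Uchi}.
\end{proof}

From now on $N>1$ is prime to $rq$. In particular $N$ is odd.

\begin{lemma}\label{lemcore}
We have $s_\kappa(\xi)=\pm1/\prod h$, where $h$ runs over the hook lengths of $\kappa$ that are divisible by $q$. In particular $\chi^\kappa(q^M)\ne0$.
\end{lemma}
\begin{proof}
Each element of $\Gamma$ is uniquely of the form $iN+lr$ with $0\le i<r$ and $l\ge0$. Hence
\[
\sum_{i=1}^ct^{\gamma_i}=\frac1{1-t}-\frac{1-t^{rN}}{(1-t^r)(1-t^N)}.
\]
Let $t\ne1$ be a $q$th root of unity. Then $t^r=t^{-1}$ and $t^N\ne1$, and the right-hand side equals $(1-t^{1-N})/(1-t)$. Since $c=(q-2)(N-1)/2\equiv1-N\pmod q$, this is $1+t+\dots+t^{c-1}$. So $\{\gamma_1,\dots,\gamma_c\}$ and $\{0,\dots,c-1\}$ have equally many elements in each residue class modulo $q$. In other words, $\kappa$ has empty $q$-core. For such a partition the rim hook formula \cite{FL} states that $\chi^\kappa(q^M)=\pm q^MM!/\prod h$. Now use \eqref{schur}.
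\end{proof}

\begin{prop}\label{propcore}
We have $S_N=\tau_\theta$, where $\theta$ is a permutation of the numbers $N\bigl(i-\frac{r-1}2\bigr)$, $0\le i<r$.
\end{prop}
\begin{proof}
For $P\in\QQ[z]$ and $\gamma\in\ZZ$ let $\ell_\gamma(P)$ be the coefficient of $z^\gamma$ in $e^{z^q/q}P(z)$. Put
\[
\mathcal V=\{P\in\QQ[z]:\ \ell_{\gamma_1}(P)=\dots=\ell_{\gamma_c}(P)=0\},\qquad\mathcal W=z^{-c}\,\mathcal V.
\]
The Jacobi--Trudi formula says that
\begin{equation}\label{JT}
s_\kappa(T)=\det\Bigl([z^{\gamma_i}]\;z^{c-j}\exp\sum_kT_kz^k\Bigr)_{i,j=1}^c.
\end{equation}
By Lemma~\ref{lemcore} this determinant is nonzero at $T=\xi$. So $\mathcal V$ is a complement to the polynomials of degree less than $c$. For $0\le j<r$ let $f_j$ be the unique element of $\mathcal W$ of the form $z^j+O(z^{-1})$. The space $\mathcal W$ is graded by the exponent modulo $q$, so $f_j\in z^j\QQ[z^{-q}]$. It is stable under $z^r$ because $\Gamma+r\subset\Gamma$. Setting $f_{j+r}=z^rf_j$, we obtain a basis of $\mathcal W$.

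For $f\in\mathcal W$ and every $\gamma$ we have
\begin{equation}\label{eigen}
\ell_\gamma(z^cBf)=\Bigl(\gamma-c-\frac{r-1}2\Bigr)\ell_\gamma(z^cf)=\Bigl(\gamma-\frac{(r-1)N}2\Bigr)\ell_\gamma(z^cf).
\end{equation}
Hence $B$ preserves $\mathcal W$. For $0\le j<r$, the element $Bf_j-z^rf_{j+1}$ of $\mathcal W$ lies in $z^j\QQ[z^{-q}]$, so it equals $\theta_jf_j$ for some $\theta_j\in\QQ$. Thus \eqref{system} holds. As $Bz^r=z^r(B+r)$, the operator $B$ acts on the $r$-dimensional space $\mathcal W/z^r\mathcal W$, and the $\theta_j$ are its eigenvalues.

For $0\le i<r$ consider the linear form $f\mapsto\ell_{iN}(z^cf)$ on $\mathcal W$. It vanishes on $z^r\mathcal W$ because $iN-r\notin\Gamma$. It is nonzero, as one sees by taking for $z^cf$ a sufficiently long truncation of $z^{iN}e^{-z^q/q}$. By \eqref{eigen}, the $r$ distinct numbers $N(i-\frac{r-1}2)$ are therefore the eigenvalues. This determines $\theta$ up to order.

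It remains to compute $\tau_\theta$. Let $T$ and $z_1,\dots,z_L$ be as in \eqref{miwa}, and put $\Pi=\prod_l(z-z_l)$. On the polynomials of degree less than $c+L$, consider the $c+L$ linear forms $\ell_{\gamma_i}$ and $P\mapsto P(z_l)$. We compute their determinant in the two bases
\[
1,\dots,z^{c-1},\ z^cf_0,\dots,z^cf_{L-1}
\qquad\text{and}\qquad
1,\dots,z^{L-1},\ \Pi,\dots,z^{c-1}\Pi.
\]
Each basis contains one monic polynomial of each degree, so the two determinants are equal. Both matrices are block triangular, and
\[
e^{z^q/q}\,\Pi=\pm z_1\cdots z_L\,\exp\sum_k(\xi_k-T_k)z^k.
\]
Using \eqref{JT} and cancelling $(z_1\cdots z_L)^c$, we get
\[
s_\kappa(\xi)\,\det\bigl(f_{j-1}(z_l)\bigr)=\pm\,s_\kappa(\xi-T)\,\det\bigl(z_l^{j-1}\bigr).
\]
The sign is $+$, because $\tau_\theta$ and $S_N$ both have constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $p^m$ divide $N$, with $p$ prime and $m\ge1$. Then $p$ is good, and the vector $\theta$ of Proposition~\ref{propcore} lies in $p^m\ZZ_p^r$. By Lemma~\ref{lemunique}, the solution of \eqref{system} constructed there is the one given by Proposition~\ref{propint}. Lemmas~\ref{lemlower} and~\ref{lemlip} now show that $\p_{T_{k_1}}\cdots\p_{T_{k_n}}S_N(0)$ is $p$-integral and congruent to $\Ub(\kk)$ modulo $p^m$. By \eqref{schur} and \eqref{defS}, this derivative is the right-hand side of \eqref{cong} if $X\le M$, and it is zero if $X>M$.
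\end{proof}

\begin{remark}\label{remsharp}
If $N=p$ is prime, the threshold $M$ is sharp for every $r$. Take for $\kk$ the diagonal hook lengths of $\kappa$. Then $X(\kk)=M$, and $\chi^\kappa(\kk)=\pm1$ by the Murnaghan--Nakayama rule. By Lemma~\ref{lemcore}, the right-hand side of \eqref{cong} is $\pm\prod h$. This is prime to $p$, because no hook length of $\kappa$ is divisible by $p$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $r=2$ and $m\ge-1$, the Virasoro constraints \cite{DVV} read
\[
\frac{\p Z}{\p T_{2m+3}}=\Bigl(\sum_kkT_k\frac{\p}{\p T_{k+2m}}+\frac12\sum_{a+b=2m}\frac{\p^2}{\p T_a\p T_b}+\frac{T_1^2}2\,\delta_{m,-1}+\frac18\,\delta_{m,0}\Bigr)Z,
\]
where all indices of the variables are odd and positive. They express each $\Ub(\kk)$ with $X(\kk)=X+1$ as a $\ZZ[1/2]$-linear combination of those with $X(\kk)=X$. Hence $G_X$ divides $G_{X+1}$. By Theorem~\ref{thm3} and Remark~\ref{remsharp}, a prime $p\ge5$ divides $G_X$ exactly when $X>(p^2-1)/24$, that is, when $p^2\le24X$. Theorem~\ref{thm1} and the estimates of Chebyshev and Mertens now give
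\[
\log G_X=\sum_{5\le p\le\sqrt{24X}}\Bigl(\frac{X\log p}{p-1}+O\bigl(\sqrt X\log X\bigr)\Bigr)=\frac12X\log X+O(X).\qedhere
\]
\end{proof}

\end{document}
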